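# From Curves to Surfaces: Optimal Constant Function Market Makers for Any Number of Assets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goyal, Ramseyer, Goel and Mazières showed how to turn a belief about the future prices of two assets into the Constant Function Market Maker (CFMM) that fails the fewest trades. We solve this problem for any number of assets, with no smoothness assumption on the belief or the CFMM. We derive the small-trade failure rate of an arbitrary CFMM. We then prove that the resulting convex program has an optimum, unique on the support of the belief, and an exact dual.

We also solve the inverse problem for smooth, strictly curved CFMMs: the only belief for which one can be optimal is the Green function of an associated diffusion. With three or more assets, the constant product rule is not optimal for the uniform belief, and the logarithmic market scoring rule is optimal for no belief. Finally, we ask whether the optimum also beats CFMMs tuned to the traders' slippage tolerance. It does for two assets, and it need not for three.

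## 1 Introduction

A market-maker holds an inventory so that buyers and sellers need not arrive together. A CFMM automates this role by accepting any trade that preserves a fixed function of its reserves. A liquidity provider (LP) with limited capital must therefore decide at which prices the CFMM should be able to absorb trades.

Goyal, Ramseyer, Goel and Mazières [1] answered this question for two assets. Their convex program minimizes an approximation to the fraction of trades that fail, given the LP's budget and belief about future prices. Many markets, however, involve more than two assets.

**Example 1.1 (Multi-asset CFMMs).**

1. Balancer [2] uses the weighted product $\prod_i R_i^{\alpha_i}$ of the reserves. Equal weights give the constant product rule.
2. The logarithmic market scoring rule (LMSR) [3] on $n$ outcomes keeps $\sum_i e^{-R_i/b}=1$.
3. A network of two-asset pools, with optimal routing, acts as one CFMM.

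With two assets, liquidity is a number that can be chosen freely at each exchange rate, so the problem separates across rates. With more assets, liquidity is a matrix, and the matrices at different prices must fit together as the Hessian of one function. The problem no longer separates.

### 1.1 Our Contributions

We extend the main theorem of [1] to every number $n$ of assets.

We first identify the objective. For every CFMM and almost every price, the failure rate of small trades is asymptotically proportional to a trace of the inverse liquidity matrix (Theorem 3.4).

Our main result, Theorem 4.3, gives existence, uniqueness, necessary and sufficient optimality conditions, and strong duality for the resulting program. It applies to any belief with a density. For $n=2$ it reduces to the square-root allocation of [1].

Theorem 5.1 determines which smooth, strictly curved CFMMs are optimal for some belief, and identifies that belief. The table shows how the answers depend on $n$.

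| Statement | $n=2$ | $n\ge3$ |
|---|---|---|
| Constant product is optimal for the uniform belief | yes [1] | no (§5.1) |
| Constant product is optimal for a discounted Black–Scholes belief | yes (§5.1) | yes (§5.1) |
| LMSR is optimal for some belief | yes [1] | no (§5.2) |
| Two-asset pools come within a bounded factor of the optimum | trivially | no (§5.3) |

These results fix the CFMM and then let the trade size and slippage tolerance tend to zero. A stronger statement would let the competing CFMM depend on both. Theorem 6.1 proves that statement for $n=2$ and disproves it for $n=3$.

§2 and §3 set up the model, §4 solves the program, §5 treats the inverse problem, and §6 treats tuned CFMMs. The longer proofs are in Appendix A.

### 1.2 Related Work

The trading model, the budget constraint and the inverse question come from [1]. The closest other work is the following.

- Bhaskara et al. [4] express multi-asset liquidity as a Hessian and show that pairwise markets cannot express every design. We use their notion of liquidity and optimize over it.
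- Curry, Fan and Parkes [5] use optimal transport duality to design multi-asset market makers for a different objective, profit under adverse selection.
- Li et al. [6] optimize the weights of multi-currency pools within the weighted product family.
- Moallemi, Robinson and Zhu [7] match two-outcome market makers with price martingales. Their criterion is uniformity of the loss-versus-rebalancing of [8], and identity (7) below is a form of that loss.

Several of our tools have precedents elsewhere. Condition (b) of Theorem 4.3 is an analogue of the Kiefer–Wolfowitz equivalence theorem [9]. Our dual constraint is that of the second-order Beckmann problem [10], restricted to positive semidefinite measures. Trudinger and Wang [11] prove existence and uniqueness for another functional of the pointwise Hessian, the affine area. The appendix uses Hajek's drift method [12] and the adjoint relation for reflected diffusions [13].

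## 2 Preliminaries

**Definition 2.1 (CFMM).** A CFMM, or *pool*, is a nonempty closed convex set $S\subseteq\mathbb R^n_{\ge0}$ of permitted reserves that is closed under adding nonnegative vectors. Its *value function* is $V(p)=\min_{R\in S}p\cdot R$, for prices $p\in\mathbb R^n_{>0}$.

A continuous, increasing, quasi-concave trading function $f$ gives the pool $\{f\ge K\}$. Pools correspond bijectively to nonnegative, concave, 1-homogeneous functions $V$, through $S=\{R:p\cdot R\ge V(p)\ \forall p\}$. One trading function for $S$ is $\inf_p p\cdot R/V(p)$ [14].

Write $\bar p=\sum_ip_i$. Let $\Delta$ be the open simplex $\{x>0:\bar x=1\}$ and $T=\{z:\sum_iz_i=0\}$ its tangent space. Matrices on $\Delta$ are symmetric operators on $T$. We identify pools with the cone $\mathcal V$ of concave functions $\Delta\to[0,\infty)$, and fix initial prices $P\in\Delta$.

We use the following standard facts [15, 16].

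- Each $V\in\mathcal V$ extends continuously to $\overline\Delta$.
- $V$ has a second-order Taylor expansion at almost every point. We call these points *regular*. At them, the supergradients of $V$ have the corresponding first-order expansion.
- The negative Hessian $H_V$ at regular points is the density of the absolutely continuous part of the positive semidefinite measure $-D^2V$.

The next two lemmas are proved in Appendix A.1.

**Lemma 2.2 (Smoothing).** *For $V\in\mathcal V$ there are $V_m\in\mathcal V$, smooth on $\overline\Delta$, with $V_m(P)\le V(P)$ and $H_{V_m}\to H_V$ almost everywhere.*

**Lemma 2.3 (Compactness).** *Let $V_m\in\mathcal V$ and $V_m(P)\le B$. Along a subsequence, $V_m$ converges locally uniformly to some $V\in\mathcal V$, and the Cesàro means of $H_{V_m}$ converge almost everywhere to some $\widetilde H\preceq H_V$.*

## 3 Model

**Definition 3.1 (Trade Model).** An *order flow* is a probability vector $(w_{ij})$ on ordered pairs of distinct assets, whose support connects all the assets. While the reference prices are $p$, the pool starts at reserves minimizing $p\cdot R$ and receives $N$ independent requests.

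A request picks $(i,j)$ with probability $w_{ij}$, and deposits or withdraws $k/p_i$ units of asset $i$ with equal probability. The pool then sets $R_j$ to the least value for which $R\in S$. The *slippage* $s$ is the resulting increase in $p\cdot R$, divided by $k$.

The request succeeds if such an $R_j$ exists and $s\le\varepsilon$. Otherwise the reserves are unchanged. We write $\mathrm{Fail}_V(p)$ for the expected fraction of requests that fail.

For $n=2$ this is the model of [1], with a finite horizon in place of the stationary distribution and an $O(\varepsilon^2)$ change in the threshold for sales.

**Definition 3.2 (Small-Trade Limit).** Put $h=k/\varepsilon$. All limits are taken with
$$\varepsilon\to0,\qquad h\to0,\qquad Nh^2\to\infty,\qquad h\log N\to0 .$$

The third condition gives the reserves time to mix. The fourth excludes only exponentially long horizons.

### 3.1 Liquidity and Inefficiency

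**Definition 3.3 (Inefficiency).** The *liquidity* at a regular price $p$ is the matrix $H_V(p)$. The *inefficiency* is
$$\iota_V(p)=\sum_{i,j}w_{ij}\,\sup_{z\in\mathbb R^n}\Big\{2\Big(\frac{z_i}{p_i}-\frac{z_j}{p_j}\Big)-z^\top H_V(p)z\Big\}.$$

For $n=2$ this equals $1/(p_YL(p_X/p_Y))$, the integrand in [1]. In general, let $\delta_{ij}(x)$ be the projection of $e_i/x_i-e_j/x_j$ onto $T$, and put $\Sigma(x)=\sum w_{ij}\delta_{ij}\delta_{ij}^\top$. Connectivity makes $\Sigma$ positive definite. On $\Delta$ we have $\iota_V=\operatorname{tr}(\Sigma H_V^{-1})$, read as $\infty$ when $H_V$ is singular.

**Theorem 3.4.** *For every pool $V$ and every regular price $p$,*
$$\frac{2\varepsilon}{k}\,\mathrm{Fail}_V(p)\longrightarrow\iota_V(p)\in(0,\infty].$$
*The convergence is uniform on compact sets near which $V$ is $C^2$ and $H_V$ is positive definite on $T$.*

The proof is in Appendix A.2. The idea is that $p\cdot R$ stays bounded. Curvature raises it by about $k^2\iota_V/2$ per request, and each failure withholds about $k\varepsilon$. These two effects must balance.

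### 3.2 Beliefs

A *belief* is a probability density $\psi$ on $\mathbb R^n_{>0}$. Its *reduced belief* is the function $g$ on $\Delta$ defined by
$$\int_\Delta\phi\,g\,dx=\mathbb E_\psi\big[\phi(p/\bar p)/\bar p\big]\qquad\text{for all }\phi\ge0 .$$
Since $\iota_V$ is homogeneous of degree $-1$, the expected inefficiency is
$$I(V)=\mathbb E_\psi[\iota_V]=\int_\Delta\operatorname{tr}(AH_V^{-1})\,dx,\qquad A=g\Sigma ,$$
where the integrand is $0$ when $g=0$.

We assume $g<\infty$ almost everywhere, since otherwise $I\equiv\infty$. Every nonzero measurable $g\ge0$ is proportional to a reduced belief: place the mass on each ray close enough to the origin. Beliefs with proportional $g$ have the same optimal pools.

## 4 Optimizing over Multi-Asset Pools

### 4.1 The Convex Program and Its Dual

The initial reserves cost $V(P)$. An LP with budget $B>0$ therefore solves
$$\mathrm{OPT}=\inf\{I(V):V\in\mathcal V,\ V(P)\le B\}.\tag{1}$$
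The constant product pool shows that $\mathrm{OPT}<\infty$ whenever $\mathbb E_\psi\prod_ip_i^{-1/n}<\infty$.

The dual variable assigns a capital cost to liquidity at each price and in each direction.

**Definition 4.1 (Cost Measure).** A *cost measure* is a finite positive semidefinite matrix measure $\Gamma$ on $\overline\Delta$ such that
$$\int\operatorname{tr}(-D^2W\,d\Gamma)=W(P)-\sum_iP_iW(e_i)\qquad\text{for all }W\in C^2(\overline\Delta).$$
We write $\Gamma_{\rm ac}$ for the density of its absolutely continuous part.

**Lemma 4.2.** *Every cost measure and every $V\in\mathcal V$ satisfy $\int\operatorname{tr}(\Gamma_{\rm ac}H_V)\,dx\le V(P)$.*

*Proof.* For $V$ smooth on $\overline\Delta$, this follows from the definition and $V(e_i)\ge0$. Lemma 2.2 and Fatou's lemma give the general case. ∎

For positive semidefinite $A$ and $M$, put $F(A,M)=\operatorname{tr}\big[(A^{1/2}MA^{1/2})^{1/2}\big]$. This function is concave and increasing in $M$.

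**Theorem 4.3.** *Fix any $n\ge2$, order flow and belief.*

1. *If $\mathrm{OPT}<\infty$, an optimal pool exists. Every optimal pool has $V(P)=B$, and any two agree on the support of $g$.*
2. *Suppose $V(P)=B$ and $I(V)<\infty$. Put $\lambda=I(V)/B$ and $M_V=H_V^{-1}AH_V^{-1}$, with $M_V=0$ where $g=0$. The following are equivalent:*
   - *(a) $V$ is optimal.*
   - *(b) $\int\operatorname{tr}(M_VH_W)\,dx\le\lambda W(P)$ for every $W\in\mathcal V$.*
   - *(c) Some cost measure satisfies $\lambda\Gamma\succeq M_V\,dx$.*
3. *Whether or not $\mathrm{OPT}$ is finite,*
$$\mathrm{OPT}=\frac1B\,\sup_\Gamma\Big(\int_\Delta F(A,\Gamma_{\rm ac})\,dx\Big)^2.\tag{2}$$
*The supremum is over cost measures, and it is attained when finite.*

*Proof.* **Existence.** We prove slightly more, for later use. Let $g_m\uparrow g$, and choose feasible $V_m$ with $I_{g_m}(V_m)\le\mathrm{OPT}(g_m)+1/m$. Take the feasible limit $V$ from Lemma 2.3.

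The map $H\mapsto\operatorname{tr}(\Sigma H^{-1})$ is convex, decreasing and lower semicontinuous. Fix $j$, and apply Fatou's lemma to the Cesàro means with the first $j$ terms omitted. This gives $I_{g_j}(V)\le\lim_m\mathrm{OPT}(g_m)$. Letting $j\to\infty$ gives the same bound for $I_g(V)$. Hence the infimum in (1) is attained, and
$$\mathrm{OPT}(g_m)\uparrow\mathrm{OPT}(g).\tag{3}$$
Since $I(cV)=I(V)/c$ and $I>0$, an optimum spends the whole budget.

**Uniqueness.** Let $V_1$ and $V_2$ be optimal. Strict convexity of $H\mapsto\operatorname{tr}(\Sigma H^{-1})$ on positive definite matrices gives $H_{V_1}=H_{V_2}=:H$ almost everywhere on $\{g>0\}$. The two pools could still differ by a function with singular Hessian.

To exclude this, consider $W=\sqrt{V_1V_2}$. It lies in $\mathcal V$ and has $W(P)=B$. Almost everywhere on $\{g>0\}$,
$$H_W=\frac W2\Big(\frac{H}{V_1}+\frac{H}{V_2}\Big)+\frac W4\Big(\nabla\log\frac{V_1}{V_2}\Big)^{\otimes2}\succeq\frac{V_1+V_2}{2\sqrt{V_1V_2}}\,H .$$
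So $I(W)<\mathrm{OPT}$ unless $V_1=V_2$ almost everywhere on $\{g>0\}$. Continuity extends the equality to the support.

**(a) implies (b).** For $t>0$, the pool $B(V+tW)/(B+tW(P))$ is feasible. Therefore
$$\frac{I(V)-I(V+tW)}t\le\frac{I(V+tW)\,W(P)}B\le\lambda W(P).$$
The integrand on the left is nonnegative and tends to $\operatorname{tr}(M_VH_W)$ as $t\to0$. Apply Fatou's lemma.

**(b) is equivalent to (c).** Lemma 4.2 shows that (c) implies (b). Assume (b). Taking $W=1-|x|^2$ shows that $M_V$ is integrable. For $W\in C^2(\overline\Delta)$, define
$$\Lambda(-D^2W)=W(P)-\sum_iP_iW(e_i)-\frac1\lambda\int\operatorname{tr}\big(M_V(-D^2W)\big)dx .$$
This is well defined, because the right side vanishes for affine $W$. It is nonnegative for concave $W$, by (b) applied to $W-\sum_iW(e_i)x_i\in\mathcal V$.

The domain of $\Lambda$ contains the identity matrix, which is an interior point of the cone of continuous positive semidefinite fields on $\overline\Delta$. By Krein's extension theorem, $\Lambda$ extends to a positive functional on all continuous fields. It is thus given by a positive semidefinite measure $\Gamma'$. Take $\Gamma=\Gamma'+M_V\,dx/\lambda$.

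**(b) implies (a).** The quantity $F(A,M)$ is the trace norm of $(A^{1/2}H^{-1/2})(H^{1/2}M^{1/2})$ for any $H\succ0$. Cauchy–Schwarz, applied to matrices and then to the integral, shows that whenever $I(W)<\infty$,
$$\Big(\int F(A,M)\Big)^2\le I(W)\int\operatorname{tr}(MH_W).\tag{4}$$
Also $F(A,M_V)=\operatorname{tr}(AH_V^{-1})$. So (b) gives $I(V)^2\le I(W)\lambda B=I(W)I(V)$ for every feasible $W$.

**Duality.** Inequality (4) and Lemma 4.2 give "$\ge$" in (2). If $\mathrm{OPT}<\infty$, the measure in (c) satisfies $\int F(A,\Gamma_{\rm ac})\ge I(V)/\sqrt\lambda=\sqrt{B\cdot\mathrm{OPT}}$. If $\mathrm{OPT}=\infty$, apply this to bounded, compactly supported $g_m\uparrow g$ and use (3). ∎

The proof uses only that $A$ is measurable and is either zero or positive definite at each point. It therefore also covers order flows and trade sizes that vary with the exchange rates.

### 4.2 Consequences of the Optimality Conditions

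**Corollary 4.4 (Matrix Square-Root Law).** *For $\Gamma$ as in (c), almost everywhere on $\{g>0\}$,*
$$H_V\,\Gamma_{\rm ac}\,H_V=A/\lambda .\tag{5}$$

*Proof.* We have $\Gamma_{\rm ac}\succeq M_V/\lambda$ and $\int\operatorname{tr}(\Gamma_{\rm ac}H_V)\le B=\int\operatorname{tr}(M_VH_V)/\lambda$. Hence $\Gamma_{\rm ac}=M_V/\lambda$ almost everywhere on the set where $H_V\succ0$. ∎

For $n=2$ there is exactly one cost measure, the Green function of an interval, and (5) is the allocation of [1]. For $n\ge3$ there are many, and the belief selects among them through (2).

**Corollary 4.5.** *Every feasible pool satisfies $\liminf\frac{2\varepsilon}k\mathbb E_\psi\mathrm{Fail}_V\ge\mathrm{OPT}$. If $\psi$ has compact support in $\mathbb R^n_{>0}$, then smooth feasible pools attain limits arbitrarily close to $\mathrm{OPT}$.*

*Proof.* The first claim follows from Theorem 3.4 and Fatou's lemma.

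For the second, let $V_m$ approximate an optimum as in Lemma 2.2. Let $V_0$ be the constant product pool of cost $B$, and put $W_m=(1-\eta)V_m+\eta V_0$. Since $H_{W_m}\succeq\eta H_{V_0}$, dominated convergence gives $\lim I(W_m)\le\mathrm{OPT}/(1-\eta)$. Now apply the uniform part of Theorem 3.4 to $W_m$. ∎

## 5 Common CFMMs and Their Beliefs

Call $V$ *strictly curved* if it is $C^\infty$ on $\Delta$ and $H_V\succ0$ everywhere. For such a pool, put
$$a=H_V^{-1}\Sigma H_V^{-1},\qquad\mathcal LW=\operatorname{tr}(aD^2W).\tag{6}$$
Up to a constant, $a$ is the covariance of the price moves that the order flow causes in this pool.

Let $X$ be the driftless diffusion with generator $\mathcal L$, started at $P$ and run until it leaves $\Delta$. It is a bounded martingale that exits every compact subset, so it has a limit $X_\infty\in\partial\Delta$. Let $G$ be its expected occupation density. This is the increasing limit of the Green functions $G_m$, with pole $P$, of smooth domains $\Omega_m\uparrow\Delta$. For smooth $W\in\mathcal V$, Itô's formula gives
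$$\int G\operatorname{tr}(aH_W)\,dx=W(P)-\mathbb E\,W(X_\infty).\tag{7}$$

**Theorem 5.1.** *A strictly curved pool with $V(P)=B$ is optimal for $g$, with finite inefficiency, if and only if $g$ is proportional to $G$ and $V(X_\infty)=0$ almost surely.*

*Proof.* Suppose $g=G$ and $V(X_\infty)=0$. Then $M_V=Ga$, and (7) gives $I(V)=B$, so $\lambda=1$. Condition (b) holds for smooth $W$ by (7), and for all $W$ by Lemma 2.2 and Fatou's lemma.

Conversely, let $V$ be optimal, and scale $g$ so that $\lambda=1$. Condition (b) is an equality at $W=V$. For $\phi\in C_c^\infty(\Delta)$ and small $t$, both $V\pm t\phi$ lie in $\mathcal V$. Hence
$$-\int g\,\mathcal L\phi\,dx=\phi(P).\tag{8}$$

We claim that $g\ge G$. Take $0\le\xi\in C_c^\infty(\Omega_m)$, and solve $-\mathcal Lu=\xi$ on $\Omega_m$ with zero boundary values. Let $\vartheta$ be smooth and convex, zero near $0$, with $0\le\vartheta'\le1$ and $\vartheta(t)\ge t-\eta$. Then $\vartheta(u)\in C_c^\infty(\Omega_m)$ and $-\mathcal L\vartheta(u)\le\xi$. So (8) gives $\int g\xi\ge u(P)-\eta=\int G_m\xi-\eta$, which proves the claim.

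Now take $W=\prod_ix_i^{1/n}$, which vanishes on $\partial\Delta$. By (b) and (7),
$$\int g\operatorname{tr}(aH_W)\le W(P)=\int G\operatorname{tr}(aH_W).$$
Since $\operatorname{tr}(aH_W)>0$, we get $g=G$. Finally, (7) with $W=V$, together with $I(V)=B$, gives $\mathbb E\,V(X_\infty)=0$. ∎

In particular, every weighted product pool is optimal for exactly one reduced belief, up to scale.

### 5.1 The Constant Product Rule

**Proposition 5.2.** *If $n\ge3$ and $g$ is bounded near $P$, no strictly curved pool is optimal with finite inefficiency. In particular, the constant product pool is not optimal for the uniform belief on $\prod_i(0,P_i]$.*

*Proof.* In dimension $n-1\ge2$, the Green function of a smooth elliptic operator is unbounded at its pole. The uniform belief has bounded $g$ and finite $\mathrm{OPT}$. ∎

The belief that does explain the constant product rule has the same description for every $n$.

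**Proposition 5.3.** *Let the order flow be uniform over pairs. Let the prices $p_t$ be independent geometric Brownian motions started at $P$, each with drift $\mu$ and volatility $\sigma$. Let $\psi$ be the law of $p_t$ at an independent exponential time of rate $\gamma$. The constant product pool is optimal, with finite inefficiency, if and only if $\gamma+\mu=\sigma^2$.*

*Proof.* For $V\propto\prod_ip_i^{1/n}$, the vector $z=(n/V)(p_ie_i-p_je_j)$ solves $H_V(p)z=e_i/p_i-e_j/p_j$. Averaging over pairs and using $H_W(p)p=0$, we get
$$\int\operatorname{tr}(M_VH_W)\,dx=\frac{2n^2}{n-1}\,\mathbb E_\psi\big[V^{-2}\mathcal DW\big],\qquad\mathcal DW=-\sum_ip_i^2\,\partial_{ii}W .$$

Now $V(p_t)^{-2}$ equals $B^{-2}e^{(\sigma^2-2\mu+2\sigma^2/n)t}$ times a Girsanov density, under which each price has drift $\mu-2\sigma^2/n$. Also $\mathcal DW$ is 1-homogeneous. So the expression above equals
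$$c\int_0^\infty e^{\theta t}\,\mathbb E\,\mathcal DW(q_t)\,dt,\qquad\theta=\sigma^2-\gamma-\mu ,$$
where $q_t$ is the driftless price process and $c>0$ does not depend on $W$.

For $W=\prod_ip_i^{\alpha_i}$ with $\alpha\in\Delta$, put $\kappa=\sigma^2(1-|\alpha|^2)/2$. The expression is then $\frac{2c}{\sigma^2}\frac\kappa{\kappa-\theta}W(P)$, or $\infty$ if $\kappa\le\theta$.

If $\theta=0$, this gives $\lambda=2c/\sigma^2$. Itô's formula then gives (b) for smooth $W$, and Lemma 2.2 extends it to all $W$. Conversely, if $V$ is optimal, then Theorem 5.1 and (7) make (b) an equality for every $\alpha$. Since $\kappa$ varies with $\alpha$, this forces $\theta=0$. ∎

### 5.2 The Logarithmic Market Scoring Rule

**Proposition 5.4.** *Fix any order flow. The LMSR is optimal for some belief, with finite inefficiency, if and only if $n=2$.*

*Proof.* Here $V(x)=-b\sum_ix_i\log x_i$, so $H_V^{-1}\delta_{ij}=(e_i-e_j)/b$. Thus $a$ is constant, and $X$ is a nondegenerate Brownian motion in the simplex. On $\partial\Delta$, the function $V$ vanishes only at the vertices. For $n=2$ these form the whole boundary. For $n\ge3$, Brownian motion almost surely misses them. Apply Theorem 5.1. ∎

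### 5.3 Networks of Two-Asset Pools

Under optimal routing, a network has value function $\sum_{i<j}V_{ij}(p_i,p_j)$. No way of combining the two-asset optima of [1] approximates (1).

**Proposition 5.5.** *Fix $n\ge3$ and an order flow. For every $m$ there is a belief under which every network of cost $B$ has $I\ge c\,m^{1-1/(n-1)}\,\mathrm{OPT}$, where $c>0$ does not depend on $m$.*

*Proof.* Choose $m$ points $x^l$ in a fixed ball compactly contained in $\Delta$, separated by $2r$ with $r\asymp m^{-1/(n-1)}$. After a small perturbation, each ratio $x_i/x_j$ takes distinct values at these points. Choose $\rho<r/2$ so small that each ratio has disjoint ranges on the balls of radius $\rho$ about them. Let $g$ be the uniform probability density on these balls.

For a network, $\operatorname{tr}H_V\le C\sum_{i<j}u_{ij}(x_i/x_j)$, where $u_{ij}=-\partial_1^2V_{ij}(\cdot,1)$. Concavity bounds the integral of $u_{ij}$ over the relevant compact range by $CV_{ij}(P)$. Disjointness of the ranges then gives $\int g\operatorname{tr}H_V\le CB/(m\rho)$. By Jensen's inequality, $I\ge cm\rho/B$.

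For a joint pool, take a smooth cutoff $\chi$ equal to $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. Put
$$u(x)=C|x|^2+\sum_lr\sqrt{\rho^2+|x-x^l|^2}\;\chi(|x-x^l|/r).$$
Each summand is convex where its cutoff is $1$, and has uniformly bounded Hessian elsewhere. So for a suitable constant $C$, the function $u$ is convex and uniformly bounded. On the support of $g$, its Hessian is at least $cr/\rho$ times the identity. A multiple of $C'-u$ therefore gives $\mathrm{OPT}\le C\rho/(rB)$. ∎

## 6 Pools Tuned to the Slippage Tolerance

Corollary 4.5 compares pools that stay fixed in the limit. An LP who knows $\varepsilon$ could instead let liquidity oscillate on the scale $\varepsilon$, which the program (1) does not see. Whether this helps depends on the number of assets.

**Theorem 6.1.**

1. *Let $n=2$. For every belief, and all feasible pools $V'$ depending arbitrarily on $(k,\varepsilon,N)$,*
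$$\liminf\tfrac{2\varepsilon}k\,\mathbb E_\psi\mathrm{Fail}_{V'}\ge\mathrm{OPT}.$$
2. *Let $n=3$. There are an order flow, a compactly supported belief, and feasible pools $V_\varepsilon$ such that*
$$\limsup\tfrac{2\varepsilon}k\,\mathbb E_\psi\mathrm{Fail}_{V_\varepsilon}<\mathrm{OPT}.$$

The proof is in Appendix A.3. The pools in part 2 are constant product pools with a small ripple. The ripple makes the reserve of a rarely traded asset linger where a heavily traded pair has more liquidity.

## 7 Conclusion

For any number of assets, a belief determines an optimal CFMM on its support, and a cost measure certifies optimality. For strictly curved pools, the belief can be recovered as a Green function.

We have not proved that the optimum is differentiable, and Proposition 5.2 shows that it is often not strictly curved. We have not treated the profit-and-loss objectives of [1], or order flows that leave the assets disconnected. The best failure rate of tuned pools for $n\ge3$ remains open.

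## A Omitted Proofs

### A.1 Proofs of Lemmas 2.2 and 2.3

*Lemma 2.2.* For $t<1$, the function $V^t(x)=V(P+t(x-P))$ is concave and nonnegative near $\overline\Delta$. Mollifying it with an even kernel preserves these properties and does not increase its value at $P$. The Hessians of the mollifications converge almost everywhere to that of $V^t$. Also $H_{V^t}\to H_V$ in $L^1_{\rm loc}$ as $t\uparrow1$. Take a diagonal sequence. ∎

*Lemma 2.3.* Value functions are nondecreasing, so $0\le V_m(x)\le B\max_ix_i/P_i$. A subsequence therefore converges locally uniformly. The measures $-D^2V_m$ then converge weakly to $-D^2V$, so $H_{V_m}$ is bounded in $L^1$ against some fixed positive weight.

Komlós's theorem [17] states that an $L^1$-bounded sequence has a subsequence whose Cesàro means converge almost everywhere. Call the limit $\widetilde H$. Fatou's lemma gives $\widetilde H\,dx\preceq-D^2V$. Now compare absolutely continuous parts. ∎

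### A.2 Proof of Theorem 3.4

Choose units so that $p=\mathbf 1$, and let $R_0$ be the initial reserves. Put $E=\mathbf 1\cdot(R-R_0)$, and let $r$ be the projection of $R-R_0$ onto $T$. Define
$$u(x)=V(\mathbf 1)-x\cdot R_0-V(\mathbf 1-x),\qquad\Phi(r)=\sup_{x\in T,\ x<\mathbf 1}\{x\cdot r-u(x)\}.$$
Then $R\in S$ if and only if $E\ge\Phi(r)$. Every visited state lies on the boundary of $S$, so it has $E=\Phi(r)$.

A request has a direction $\delta=\pm(e_i-e_j)$. If it succeeds, it adds $ks$ to $E$ and $k(\delta+s\bar e_j)$ to $r$, where $\bar e_j$ is the projection of $e_j$ onto $T$. For any $x\in\partial\Phi(r)$, convexity gives
$$s(1-x_j)\ge x\cdot\delta.\tag{9}$$
When $|x|$ is small, the slippages $s_\pm$ of the two sides of a pair therefore satisfy $s_++s_-\ge0$. Put $\kappa=\sum w_{ij}(s_++s_-)/2$. Below, "drift" means conditional expected increment, and $\pi_t$ is the conditional probability that request $t$ fails.

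**Lemma A.1.** *Let $D_t$ have increments at most $Ch$ in absolute value, with $D_0\le a$. Suppose its drift is at most $-ch$ whenever $a\le D_t\le2a$. Then $D_t$ exceeds $2a$ within $N$ steps with probability $o(h)$.*

*Proof.* For a small constant $\beta>0$, the process $e^{\beta D_t/h}$ has nonpositive drift when $a\le D_t\le2a$. When $D_t<a$, its next value is at most $e^{\beta a/h+\beta C}$. Optional stopping bounds the probability by $(N+1)e^{\beta C-\beta a/h}$. This is $o(h)$, since $h\log N\to0$. ∎

#### Positive definite liquidity

Let $H=H_V(\mathbf 1)\succ0$ on $T$. Write $\langle y,z\rangle=y^\top H^{-1}z$, with norm $\|\cdot\|$, so that $\iota_V=\mathbb E\|\delta\|^2$. By conjugacy, $\Phi(r)=\|r\|^2/2+o(|r|^2)$, and so $\partial\Phi(r)\subseteq H^{-1}r+o(|r|)$.

Put $z=r/\varepsilon$. By the mean value theorem, uniformly for bounded $z$,
$$s=\varepsilon\big(\langle\delta,z\rangle+o(1)\big).$$
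Fix a small $\eta>0$. Eventually, a request fails if $\langle\delta,z\rangle\ge1+\eta$, and fails only if $\langle\delta,z\rangle\ge1-\eta$.

*Confinement.* By connectivity, $\nu(z)=\max_\delta\langle\delta,z\rangle$ is a norm. Let $D(z)$ be the $\|\cdot\|$-distance from $z$ to $K=\{\nu\le1-\eta\}$. Outside $K$, radial scaling gives $D\le C_1(\nu-1+\eta)$.

Suppose $D\ge2C_1\eta$. Let $z'$ be the nearest point of $K$, so that $\nabla D=(z-z')/D$. Every failing direction has $\langle\delta,\nabla D\rangle\ge0$. The direction attaining $\nu(z)$ fails, and it has $\langle\delta,\nabla D\rangle\ge1/C_1$.

Requests are symmetric, so the drift of $z$ is $-h\,\mathbb E[\delta\mathbf 1_{\rm fail}]+O(h\varepsilon)$. The Hessian of $D$ is $O(1/\eta)$ in this region. Hence $D$ has drift at most $-ch$, and Lemma A.1 applies with $a=2C_1\eta$.

Stop at the first time $\tau$ at which $D>2a$, or at $N$. Only $o(hN)$ steps are lost in expectation. Before $\tau$, every failing request has $\langle\delta,z\rangle=1+O(\eta)$.

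*Balance.* Let $\mathcal F$ be the expected number of failures before $\tau$. Summing the drifts of $\|z\|^2/2$ gives
$$O(1)=-h\mathcal F\big(1+O(\eta)+O(h)\big)+\tfrac12h^2N\big(\iota_V+o(1)\big)+\mathrm{Err}.$$
Here $\mathrm{Err}$ collects the terms $hs\langle\bar e_j,z\rangle$. Since $s_++s_-\ge0$ for each pair,
$$|\mathrm{Err}|\le Ch\,\mathbb E\sum_{t<\tau}(\kappa_t+\varepsilon\pi_t).$$
The drift of $E$ is $k(\kappa_t+O(\varepsilon)\pi_t)$, and $E=O(\varepsilon^2)$. So $\mathbb E\sum_{t<\tau}\kappa_t\le C\varepsilon/h+C\varepsilon\mathcal F$, and $|\mathrm{Err}|\le C\varepsilon(1+h\mathcal F)$.

Since $Nh^2\to\infty$, we obtain $2\mathcal F/(hN)=\iota_V(1+O(\eta))+o(1)$. Let $\eta\to0$. Under the $C^2$ hypothesis, all these estimates are uniform on compact sets of prices.

#### Singular liquidity

We prove a lower bound that holds for any pool. Call a state *free* if every request succeeds there. Call it *central* if some $x\in\partial\Phi(r)$ satisfies $x\cdot\delta\le\varepsilon(1-x_j)$ for every request. Subgradients are bounded, so such an $x$ has $|x|\le C\varepsilon$.

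The initial state is central. By (9), free states are central, and all their slippages are $O(\varepsilon)$.

**Lemma A.2.** *Let $v\in T$ have $\max_\delta|v\cdot\delta|=1$, and put $b=\mathbb E(v\cdot\delta)^2$. Let $1/\Lambda\le\ell\le\Lambda$. Suppose that all central states have $|r|\le\Lambda\varepsilon$, and have $v\cdot r$ in a common interval of length $\ell\varepsilon$. Then $\mathrm{Fail}\ge(1-o(1))\,hb/\ell$. For fixed $\Lambda$, this is uniform over pools.*

*Proof.* Let $\mathcal F$ be the expected number of failures, and $N'$ the number of steps taken from non-free states. Then $\mathbb EN'\le C\mathcal F$.

Consider a maximal run of $m$ such steps, together with the preceding step from a free state if there is one. It begins at a central state. Let $U$ be the sum of $|\Delta E|$ over these steps. Each step raises $E$ by at most $k\varepsilon$. By convexity, the net change in $E$ is at least $-C\varepsilon$ times the displacement, which is at most $C(km+U)$. Hence $U\le Ck\varepsilon m$.

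Central states have $E\le x\cdot r\le C\varepsilon^2$. So the final value of $E$ is at most $C\varepsilon^2+k\varepsilon(N'+1)$.

Let $Y$ be $v\cdot r$ minus the midpoint of the interval. Choose $f$ with
$$f(Y)=Y^2/2\ \text{ for }|Y|\le\ell\varepsilon/2+Ck,\qquad|f'|\le\ell\varepsilon/2+Ck,\qquad|f''|\le1,\qquad|f|\le C\varepsilon^2 .$$

At a free state, $f(Y)$ has drift at least $k^2(b-O(\varepsilon))/2-C\varepsilon k\kappa$, and $E$ has drift $k\kappa$. So for a large constant $C_0$, the drift of $f(Y)+C_0\varepsilon E$ is at least $k^2(b-O(\varepsilon))/2$.

At a non-free state, symmetry of the requests shows that this drift is at least
$$-k(\ell\varepsilon/2+Ck)\pi_t-k^2-C\varepsilon\,\mathbb E|\Delta E| .$$
Sum over all steps, and use the bounds on $U$, $N'$ and the final value of $E$. This gives
$$k\varepsilon\big(\ell/2+o(1)\big)\mathcal F\ge\tfrac12k^2(b-o(1))N-C\varepsilon^2 .$$
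Since $\varepsilon^2=o(k^2N)$, the lemma follows. ∎

Now suppose $Hv=0$ at a regular price, for some nonzero $v\in T$. Central states satisfy $r\in\partial u(x)$, so $r=Hx+o(\varepsilon)$ and $v\cdot r=o(\varepsilon)$. Lemma A.2 then applies with every fixed $\ell>0$, and $\mathrm{Fail}/h\to\infty$. This completes the proof of Theorem 3.4. ∎

### A.3 Proof of Theorem 6.1

#### Part 1

Let $V_m$ be a sequence of feasible pools that realizes the liminf. Pass to a subsequence converging to a feasible pool $V$, with scalar liquidity $L$ in the sense of [1].

Central states have exchange rates within a factor $e^{\varepsilon'}$ of the reference rate, where $\varepsilon'=\varepsilon+O(\varepsilon^2)$. Let $L_m$ be the change in the reserve of asset 2 across this window, divided by $2\varepsilon'$.

For $\Lambda>1$, define
$$\phi_\Lambda(y)=\sup_{1/\Lambda\le z\le\Lambda}(2z-z^2y)_+ .$$
This function is convex and decreasing. It is at most $\min(1/y,2\Lambda)$, and it vanishes for $y\ge2\Lambda$. Lemma A.2 with $v=(\frac12,-\frac12)$ gives, uniformly in $p$,
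$$\tfrac{2\varepsilon}k\,\mathrm{Fail}_{V_m}(p)\ge\phi_\Lambda(p_2L_m)-o(1).$$

The functions $L_m$ are local averages of the liquidity measures of $V_m$. They therefore converge weakly to the liquidity measure of $V$. As in Lemma 2.3, along a subsequence their Cesàro means converge almost everywhere to some $\widetilde L\le L$. Convexity and Fatou's lemma bound the liminf below by $\mathbb E_\psi\phi_\Lambda(p_2L)$. As $\Lambda\to\infty$, this increases to $I(V)\ge\mathrm{OPT}$. ∎

#### Part 2

Take $w_{13}=1-\omega$ and $w_{23}=\omega$. Let $V=6(p_1p_2p_3)^{1/3}$, $P\ne\mathbf 1/3$ and $B=V(P)$. This pool is $R_3=\varphi(R_1,R_2)=8/(R_1R_2)$. At $p=\mathbf 1$ it has reserves $(2,2,2)$, inefficiency $1$, and
$$D^2\varphi=Q=\begin{pmatrix}1&1/2\\1/2&1\end{pmatrix}.$$

For small $\eta>0$ and $z=(z_1,t)$, define
$$\Psi(x,t)=\frac{x^2}2-\frac{xt}2-\frac{3t^2}8+\eta\cos\Big(\frac{\pi x}2+\frac{3\pi t}2\Big),\qquad\Phi^0(z)=\sup_x\{xz_1-\Psi(x,t)\}.$$
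Substituting $x=z_1+t/2+x'$ shows that $\Phi^0(z)=z^\top Qz/2+\Theta(z)$. Here $\Theta$ is a smooth $2\pi$-periodic function of $\pi z_1/2+7\pi t/4$, with $C^2$ norm $O(\eta)$.

Let $0\le\chi\le1$ be a smooth cutoff supported in a small disc $U$ about $(2,2)$. Writing $R=(R_1,R_2)$, let $V_\varepsilon$ be the pool
$$R_3=\varphi(R)+\varepsilon^2\chi(R)\,\Theta(-R/\varepsilon).$$
For small $\eta$, $U$ and $\varepsilon$, this function is convex and decreasing, and $V_\varepsilon(P)=B$.

**Step 1: the small-trade limit.** By homogeneity we may take $p_3=1$, replacing $k$ by $k/p_3$. Let $R^\circ$ be the reserves of $V$ at $p$, and suppose that $R^\circ$ is near $U$.

In the coordinates $z_i=p_i(R_i^\circ-R_i)/\varepsilon$, the reserves perform a walk with steps $\pm he_i$. A step fails exactly when it raises the pool's value at $p$, divided by $\varepsilon^2$, by more than $h$. Up to a constant, this rescaled value converges in $C^2_{\rm loc}$ along subsequences, with bounded third derivatives. The limit $\Phi$ has Hessian entries within $1/10$ of those of $Q$. Write $\Phi_i=\partial_i\Phi$ and $K=\{|\Phi_1|\le1,\ |\Phi_2|\le1\}$.

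To confine the walk, fix a small $a>0$. Let $\varrho$ be smooth, even and convex, zero on $[-1+2a,1-2a]$, and of slope $\pm1$ outside $[-1+a,1-a]$. Put $D=\varrho(\Phi_1)+\varrho(\Phi_2)$.

Whenever the step $\pm he_i$ fails, $\pm\partial_iD\ge\Phi_{ii}-|\Phi_{12}|\ge0.3$. Whenever $D\ge6a$, some step fails. By Lemma A.1, the walk stays within $O(a)$ of $K$ except with probability $o(h)$.

Let $\pi^*$ be the expected occupation measure of the walk, divided by $N$. Let $\nu_{i\pm}$ record the expected number of failures of $\pm he_i$ at each location, divided by $Nh$. Summing the drift of a smooth function $f$ gives, up to $o(1)$,
$$\frac12\int\big((1-\omega)f_{11}+\omega f_{22}\big)d\pi^*=\sum_i\Big(\int f_i\,d\nu_{i+}-\int f_i\,d\nu_{i-}\Big).\tag{10}$$
Taking $f=\Phi$ shows that $\mathrm{Fail}\le Ch$, with $C$ independent of $\omega$ and $\chi$.

We may therefore pass to weak limits. In the limit, (10) is exact, $\pi^*$ is a probability measure on $K$, and $\nu_{i\pm}$ is supported on $K\cap\{\Phi_i=\pm1\}$. The total mass of the four measures $\nu_{i\pm}$ is the limit of $\mathrm{Fail}/h$.

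**Step 2: a rarely traded second asset.** As a function of $\nabla\Phi$, the coordinate $t=z_2$ decreases in $\Phi_1$ and increases in $\Phi_2$. Let $t_\pm$ be its values where $\nabla\Phi=\pm(1,1)$. Then $t_+-t_-\ge c>0$. The four measures are supported as follows:

- $\nu_{2+}$ on $t\ge t_+$, and $\nu_{2-}$ on $t\le t_-$;
- $\nu_{1+}$ on $t\le t_+$, and $\nu_{1-}$ on $t\ge t_-$.

Apply (10) to functions of $t$ alone. The choice $f'=t-(t_++t_-)/2$ shows that $\nu_{2\pm}$ have mass $O(\omega)$. General $f$ show that the $t$-marginal $m$ of $\pi^*$ satisfies $\omega m'/2=\nu_{2-}-\nu_{2+}$, as an identity of $t$-marginals. So $m$ has a density that is constant on $(t_-,t_+)$ and no larger elsewhere.

Now let $\omega\to0$, allowing $\Phi$ to converge as well, and take weak limits again. Write the slice $\{|\Phi_1(\cdot,t)|\le1\}$ as $[b(t),b(t)+\theta(t)]$. For arbitrary smooth $\xi$, use (10) with $f_1=\xi(t)(z_1-b)$ and with $f_1=\xi(t)(z_1-b-\theta)$. This shows that $\nu_{1+}$ and $\nu_{1-}$ both have $t$-marginal $m/(2\theta)$.

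By the support conditions, $m$ lives on $[t_-,t_+]$. It has bounded density, so it is uniform there. Hence $2\,\mathrm{Fail}/h$ tends to
$$J=\frac1{t_+-t_-}\int_{t_-}^{t_+}\frac2{\theta(t)}\,dt .$$

**Step 3: the effect of the ripple.** Let $U$ shrink as $\omega\to0$, and suppose $\chi=1$ near $R^\circ$. Define the phase
$$\alpha=\pi-\big(\pi R_1^\circ/2+7\pi R_2^\circ/4\big)/\varepsilon\pmod{2\pi}.$$
Along subsequences on which $\alpha$ converges, $\Phi$ tends, up to translation and a constant, to $\Phi^0(z)-y\cdot z$. Here $y$ satisfies $2\pi y_2-\pi y_1/2+\pi=\alpha$.

At the maximizer $x$ in the definition of $\Phi^0$, we have $\Phi^0_1=x$, $z_1=\Psi_x$ and $\Phi^0_2=-\Psi_t$. With $\zeta(t)=\pi y_1/2+3\pi t/2$, this gives
$$\theta(t)=2-\pi\eta\cos\zeta(t),\qquad t_\pm=\tfrac43\big(y_2-\tfrac12y_1\pm\tfrac12\big)\mp2\pi\eta\cos\zeta(t_\pm).$$
Both $\zeta(t_\pm)$ equal $\alpha+O(\eta)$ modulo $2\pi$. So $[t_-,t_+]$ consists of one period of $\theta$, of length $4/3$, together with a signed excess of $-4\pi\eta\cos\alpha+O(\eta^2)$.

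Over one period, $2/\theta$ has mean $1+\pi^2\eta^2/8+O(\eta^3)$. On the excess, it equals $1+\frac12\pi\eta\cos\alpha+O(\eta^2)$. Therefore
$$J(\alpha)=1+\tfrac18\pi^2\eta^2-\tfrac32\pi^2\eta^2\cos^2\alpha+O(\eta^3).$$
The mean of $J$ over $\alpha$ is $1-\frac58\pi^2\eta^2+O(\eta^3)$. Fix $\eta$ so that this mean equals $1-3\beta$ with $\beta>0$.

**Step 4: the belief.** By Steps 1–3 and compactness, we can fix $\omega$ and $U$ so small that
$$\limsup\big(2\,\mathrm{Fail}/h-J(\alpha)\big)\le\beta\qquad\text{and}\qquad\iota_V\ge1-\beta$$
at every price for which $\chi=1$ near $R^\circ$. Since $R^\circ$ is a diffeomorphic function of the exchange rates, $\alpha$ equidistributes as $\varepsilon\to0$, by the Riemann–Lebesgue lemma. On these prices, the ripple thus lowers the average of $2\,\mathrm{Fail}/h$ by at least $\beta$.

If $R^\circ$ lies outside the support of $\chi$, the limit is $\iota_V$, because the proof of Theorem 3.4 involves only reserves within $O(\varepsilon)$ of $R^\circ$. We choose $\chi$ so that the remaining prices have arbitrarily small measure. Step 1 and the uniform part of Theorem 3.4 give $\mathrm{Fail}=O(h)$ uniformly on compact sets, so these bounds can be integrated.

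Let $G$ be the Green function of $V$ for this order flow. For a large compact set $\mathcal K\subset\Delta$, put $g=G\mathbf 1_{\mathcal K}$. Up to a normalizing constant, which scales both sides of the claim, $g$ is the reduced belief of a compactly supported $\psi$. We have shown that
$$\limsup\tfrac{2\varepsilon}k\,\mathbb E_\psi\mathrm{Fail}_{V_\varepsilon}\le I_G(V)-\beta',$$
where $\beta'>0$ does not depend on $\mathcal K$.

By Theorem 5.1, $I_G(V)=\mathrm{OPT}(G)$. By (3), $\mathrm{OPT}(g)>\mathrm{OPT}(G)-\beta'$ once $\mathcal K$ is large enough. ∎
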